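\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\eps}{\varepsilon}
\newcommand{\umid}{\overline{\mathrm{mid}}}
\newcommand{\ld}{\underline d}
\newcommand{\laldim}{\underline{\dim}_{AL}}
\newcommand{\mlaldim}{\underline{\mathrm{mdim}}_{AL}}

\title[A short converse for compressed sensing]{A short proof of the converse for compressed sensing of mixing stochastic processes}
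\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gutman and \'Spiewak proved that a stationary $\psi^*$-mixing process with finite variance and local dimension regular marginals cannot be recovered almost losslessly from Gaussian measurements taken at a rate below its mean information dimension. We give a short, self-contained proof of their theorem. Arbitrary Borel decompressors are handled by compactness and the Cauchy--Schwarz inequality, and the mixing condition is applied only to cubes. The proof needs no conditional measures, Vitali coverings, random matrix norm bounds or ergodic theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Compressed sensing for stochastic processes}

Compressed sensing began with the discovery that a sparse vector can be reconstructed from a small number of random linear measurements \cite{CRT06,Don06}. In the information-theoretic form of the problem \cite{WV10,JP17}, the signal is a real-valued stationary process $\X=(X_i)_{i=1}^\infty$. One observes $A_nX^n$, where $X^n=(X_1,\dots,X_n)$ and $A_n$ is a known Gaussian $m_n\times n$ matrix, and asks how small the rate $m_n/n$ can be if $X^n$ is to be recovered with vanishing normalized error. The part of the sparsity level is played by the \textbf{upper mean information dimension}
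\begin{equation}\label{eq:mid}
\umid(\X)=\lim_{k\to\infty}\ \limsup_{q\to\infty}\frac{H([X^k]_q)}{k\log q},
\end{equation}
where $H$ is the Shannon entropy and $[x]_q=\lfloor qx\rfloor/q$ coordinatewise. Jalali and Poor \cite[Theorem~7]{JP17} showed that every rate above $\umid(\X)$ is sufficient under the following mixing condition (see \cite{Bra05} for background).

\begin{defn}\label{def:psi}
For $g\in\N$, let $\psi^*(g)\in[1,\infty]$ be the least constant such that
\[
\PP(U\cap V)\le\psi^*(g)\,\PP(U)\,\PP(V)
\]
for all $n\in\N$ and all events $U\in\sigma(X_i:i\le n)$ and $V\in\sigma(X_i:i\ge n+g)$ of positive probability. The process is \textbf{$\psi^*$-mixing} if $\psi^*(g)\to1$ as $g\to\infty$.
\end{defn}

The matching converse is due to Gutman and \'Spiewak \cite[Theorem~1.3]{GS25}. It involves one more hypothesis, in which $B(z,r)$ stands for a closed Euclidean ball.

\begin{defn}
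A Borel probability measure $\mu$ on $\R^k$ is \textbf{local dimension regular} if, for $\mu$-almost every $z$, the ratio $\log\mu(B(z,r))/\log r$ converges as $r\to0$.
\end{defn}

\begin{thm}[Main Theorem; Gutman--\'Spiewak]\label{thm:main}
Let $\X$ be a stationary $\psi^*$-mixing process of finite variance, such that the law of $X^k$ is local dimension regular for every $k$. Suppose that $m_n\in\N$ satisfy
\[
\liminf_{n\to\infty}\frac{m_n}{n}<\umid(\X),
\]
and let $A_n$ be $m_n\times n$ matrices with i.i.d.\ $N(0,1)$ entries, independent of $\X$. Then there are no Borel maps $F_n:\R^{m_n}\times\R^{m_n\times n}\to\R^n$ (\textbf{decompressors}) for which
\[
\frac1{\sqrt n}\,\bigl\|X^n-F_n(A_nX^n,A_n)\bigr\|_2\longrightarrow0\quad\text{in probability.}
\]
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem~\ref{thm:main}. It is deduced in Section~\ref{sec:mixing} from Theorem~\ref{thm:mixing} and Lemma~\ref{lem:entropy}. No result of \cite{GS25}, or of any other paper cited here, is used in the proof.

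\subsection{Comparison with earlier work}

The only previous proof known to us is the one in \cite{GS25}, and we keep its plan. The law of $X^n$ is restricted to a set on which it is spread out at all small scales, and an energy estimate shows that recovery fails on this set. We also take from \cite{GS25} the mean average local dimension, and the idea of defining the set by a sum of truncated local dimensions over separated blocks. Both main estimates, however, are proved differently.

\begin{itemize}
\item[--] In \cite[Section~3]{GS25}, the measure is disintegrated along the fibres of the matrix, and the energies of the conditional measures are bounded by the slicing method of \cite{JM98}. This calls for the topological Rokhlin theorem, a density bound obtained from Vitali's covering lemma, and a bound on the norm of a Gaussian matrix. Here these are replaced by a count of pairs of correctly recovered signals with nearly equal measurements (Lemma~\ref{lem:collision}).

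\item[--] In \cite[Section~4]{GS25}, the measure of a Euclidean ball is bounded by a second disintegration and an induction over blocks, with the constants tracked through beta and gamma functions. We bound the measure of a cube, which is immediate from Definition~\ref{def:psi}. This suffices because a ball of radius $r\sqrt n$ in $\R^n$ meets at most $e^{4n}$ grid cubes of side $r$.
\end{itemize}

Counting pairs is a classical device. Averaging over projections to obtain an energy integral goes back to Kaufman \cite{Kau68}; see also \cite{Mat75}. Lima and Moreira \cite{LM11} prove Marstrand's projection theorem by combining a discrete pair count with the Cauchy--Schwarz inequality, and a similar computation gives the leftover hash lemma \cite{ILL89}. The observation added here is that on the set where a decompressor succeeds, only \emph{close} pairs need to be counted.

A qualitative converse in fixed dimension was obtained by slicing in \cite[Proposition~1.4]{BGS23}. Mass bounds with an exponent proportional to $n$, like \eqref{eq:frostman} below, are familiar from the theory of mean Hausdorff dimension \cite{LT19,LPSS26}.

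\subsection{The sparse case}

For sparse sources, the set on which recovery fails can be described directly.

\begin{example}\label{ex:sparse}
Let $\X$ be i.i.d., with $X_1$ uniform on $[0,1]$ with probability $\gamma$ and equal to $0$ otherwise. Then $\umid(\X)=\gamma$ by \cite{Ren59}. Given $0<\theta<\gamma$, choose $b_0\in\N$ with $\gamma(1-2^{-b_0})>\theta$. Let $G_n\subset\R^n$ consist of the vectors with at least $\theta n$ coordinates in $[2^{-b_0},1]$. The law of large numbers gives $\PP(X^n\in G_n)\to1$. A dyadic interval of length $r\le2^{-b_0}$ containing one of these coordinates misses the atom at $0$, so it has mass at most $r$. Hence every dyadic cube of side $r\le 2^{-b_0}$ which meets $G_n$ has mass at most $r^{\theta n}$.
\end{example}

\subsection{The method and the structure of the paper}

The proof rests on the bound for cubes seen in Example~\ref{ex:sparse}. Section~\ref{sec:dim} fixes the notation. In Section~\ref{sec:general} we show that such a bound prevents recovery at every rate below $\theta$, for an arbitrary source. In Section~\ref{sec:mixing} we establish the bound for mixing processes and conclude. Appendix~\ref{app:entropy} contains the comparison of entropy with local dimension, which is the only place where regularity is used.

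\section{Dimensions: definitions and notation}\label{sec:dim}

\subsection{General notation}

Logarithms are to base $2$, and $\N=\{1,2,\dots\}$. The law of $X^n$ is denoted by $\mu_n$. For $x\in\R^n$ we use the normalized norm
\[
|x|=\|x\|_2/\sqrt n,
\]
so that $\|x\|_1\le n|x|$. A \textbf{normalized Gaussian matrix} is an $m\times n$ matrix $A$ with i.i.d.\ $N(0,1/n)$ entries, independent of the source. For fixed $x\in\R^n$, the coordinates of $Ax$ are then i.i.d.\ $N(0,|x|^2)$.

An \textbf{$r$-cube} in $\R^d$ is a set $r(v+[0,1)^d)$ with $v\in\Z^d$, and $Q_r(x)$ is the $r$-cube containing $x$. An $\ell^1$-ball of radius $t$ in $\R^d$ has volume $(2t)^d/d!$, and the $r$-cubes which meet it lie in the concentric ball of radius $t+dr$. Therefore
\begin{equation}\label{eq:count}
\text{an $\ell^1$-ball of radius $t$ in $\R^d$ meets at most }\ \frac{(2t+2dr)^d}{r^d\,d!}\ \text{ of the $r$-cubes.}
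\end{equation}
We always combine this with the inequality $u^d/d!\le e^u$ for $u\ge0$.

\subsection{Local dimensions and entropy}

\begin{defn}\label{def:dim}
For a Borel probability measure $\mu$ on $\R^k$, put
\[
\ld(\mu,z)=\min\Bigl\{k,\ \liminf_{r\to0}\frac{\log\mu(B(z,r))}{\log r}\Bigr\},
\qquad
\laldim(\mu)=\int\ld(\mu,z)\,d\mu(z),
\]
with $\log0=-\infty$. The \textbf{lower mean average local dimension} of $\X$ is
\[
\mlaldim(\X)=\liminf_{k\to\infty}\frac{\laldim(\mu_k)}{k}\in[0,1].
\]
\end{defn}

The truncation at $k$ changes $\ld(\mu,\cdot)$ only on a $\mu$-null set, so these averages agree with those of \cite{GS25}; we shall not need this fact. The next lemma is known (see \cite[Lemma~2.5]{GS25}, and \cite{FLR02} for related inequalities). A short proof is given in Appendix~\ref{app:entropy}.

\begin{lem}\label{lem:entropy}
Let $Z$ be a random vector in $\R^k$ with $\E\|Z\|_2<\infty$, whose law $\mu$ is local dimension regular. Then
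\[
\limsup_{q\to\infty}\frac{H([Z]_q)}{\log q}\le\laldim(\mu).
\]
\end{lem}

\section{A converse for general sources in terms of dyadic cubes}\label{sec:general}

In this section $X$ is any random vector in $\R^n$, with law $\mu$, and $A$ is an $m\times n$ normalized Gaussian matrix. The map $F:\R^m\times\R^{m\times n}\to\R^n$ and the set $G\subset\R^n$ are Borel. For $L,\delta>0$ we consider the probability
\[
P_{L,\delta}=\PP\bigl(X\in G,\ \ \|AX\|_1\le Ln,\ \ |X-F(AX,A)|<\delta\bigr).
\]

\begin{thm}\label{thm:general}
Let $0<R<\theta\le1$, $L>0$ and $b_0\in\N$. There is $\delta>0$, depending only on these four numbers, with the following property. If $1\le m\le Rn$ and
\begin{equation}\label{eq:frostman}
\mu(Q_r(x))\le r^{\theta n}\qquad\text{for all $x\in G$ and all $r=2^{-b}$ with $b\ge b_0$ an integer,}
\end{equation}
then $P_{L,\delta}\le2^{-n}$.
\end{thm}

The decompressor enters only through the following inequality, which makes no assumption on $\mu$.

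\begin{lem}[Collision bound]\label{lem:collision}
Let $W=\{(x,y)\in G\times G:|x-y|<2\delta\}$. Then, with the convention $0^{-m}=\infty$,
\[
P_{L,\delta}^2\le e^{2Ln}\iint_W|x-y|^{-m}\,d\mu(x)\,d\mu(y).
\]
\end{lem}

\begin{proof}
For a matrix $a\in\R^{m\times n}$ and $\eps>0$, set
\begin{align*}
D_a&=\{x\in G:\ \|ax\|_1\le Ln,\ |x-F(ax,a)|<\delta\},\\
c_\eps(a)&=(\mu\otimes\mu)\{(x,y)\in W:\ \|a(x-y)\|_\infty\le\eps\}.
\end{align*}
By independence, $P_{L,\delta}=\E\,\mu(D_A)$.

Fix $a$ and a compact set $K\subset D_a$. If $x,y\in K$ and $ax=ay$, then $x$ and $y$ are decompressed to the same vector, so $|x-y|<2\delta$. Thus the continuous function $\|a(x-y)\|_\infty$ has no zero on the compact set $\{(x,y)\in K\times K:|x-y|\ge2\delta\}$, and so it exceeds $\eps$ on this set for all small $\eps$. For such $\eps$, any two points of $K$ whose images lie in the same $\eps$-cube form a pair counted by $c_\eps(a)$.

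By \eqref{eq:count}, the set $aK$ meets at most $\eps^{-m}e^{2Ln+2m\eps}$ of the $\eps$-cubes $Q\subset\R^m$. For all small $\eps$, the Cauchy--Schwarz inequality therefore gives
\[
\mu(K)^2\le\eps^{-m}e^{2Ln+2m\eps}\sum_Q\mu(K\cap a^{-1}Q)^2\le\eps^{-m}e^{2Ln+2m\eps}\,c_\eps(a).
\]
Let $\eps=1/q\to0$, and then take the supremum over $K$. By inner regularity of $\mu$,
\begin{equation}\label{eq:fixed}
\mu(D_a)^2\le e^{2Ln}\liminf_{q\to\infty}q^m c_{1/q}(a)\qquad\text{for every }a.
\end{equation}

For $x\ne y$, each of the $m$ independent coordinates of $A(x-y)$ lies in $[-\eps,\eps]$ with probability at most $2\eps/(\sqrt{2\pi}\,|x-y|)\le\eps/|x-y|$. Tonelli's theorem gives
\begin{equation}\label{eq:average}
\E\,c_\eps(A)\le\eps^m\iint_W|x-y|^{-m}\,d\mu(x)\,d\mu(y).
\end{equation}
Since $P_{L,\delta}^2\le\E[\mu(D_A)^2]$, the lemma follows from \eqref{eq:fixed}, Fatou's lemma and \eqref{eq:average}.
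\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
Let $x\in\R^n$ and $r=2^{-b}$ with $b\ge b_0$. The set $\{y:|x-y|\le r\}$ lies in an $\ell^1$-ball of radius $nr$. By \eqref{eq:count}, it meets at most $(4n)^n/n!\le e^{4n}$ of the $r$-cubes. Each $r$-cube which meets $G$ has mass at most $r^{\theta n}$, so
\[
\mu\{y\in G:|x-y|\le2^{-b}\}\le e^{4n}\,2^{-\theta nb}.
\]
In particular $\mu$ has no atoms in $G$, so the diagonal of $G\times G$ is $(\mu\otimes\mu)$-null.

Take $2\delta=2^{-b_1}$ with an integer $b_1\ge b_0$, and split $W$ off the diagonal into the shells $2^{-b-1}<|x-y|\le2^{-b}$, $b\ge b_1$. As $m\le Rn\le n$,
\[
\iint_W|x-y|^{-m}\,d\mu(x)\,d\mu(y)
\le\sum_{b\ge b_1}2^{(b+1)m}\,e^{4n}\,2^{-\theta nb}
\le\Bigl(2e^4\sum_{b\ge b_1}2^{-(\theta-R)b}\Bigr)^n.
\]
Choose $b_1$ so large that the expression in parentheses is at most $e^{-2L}/4$. This choice depends only on $R,\theta,L,b_0$, and Lemma~\ref{lem:collision} gives $P_{L,\delta}^2\le4^{-n}$.
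\end{proof}

\section{A converse for \texorpdfstring{$\psi^*$}{psi*}-mixing processes}\label{sec:mixing}

\subsection{The converse in terms of local dimension}

The next statement contains \cite[Theorem~4.1]{GS25}. It assumes neither regularity nor ergodicity.

\begin{thm}\label{thm:mixing}
Let $\X$ be a stationary process of finite variance with $\psi^*(g)<\infty$ for some $g$, and let $0<R<\mlaldim(\X)$. Then there are $\delta,c>0$ and $n_0\in\N$ such that
\[
\PP\bigl(|X^n-F(AX^n,A)|\ge\delta\bigr)\ge c
\]
whenever $n\ge n_0$, $1\le m\le Rn$, $A$ is an $m\times n$ normalized Gaussian matrix and $F:\R^m\times\R^{m\times n}\to\R^n$ is Borel.
\end{thm}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Applying Lemma~\ref{lem:entropy} to each $X^k$ in \eqref{eq:mid} gives $\umid(\X)\le\mlaldim(\X)$. Hence there is $0<R<\mlaldim(\X)$ such that $m_n\le Rn$ for infinitely many $n$. For these $n$, apply Theorem~\ref{thm:mixing} with $A=A_n/\sqrt n$ and $F(y,a)=F_n(\sqrt n\,y,\sqrt n\,a)$. It shows that, for infinitely many $n$, the normalized error is at least $\delta$ with probability at least $c$.
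\end{proof}

\subsection{From local dimension to the measure of cubes}

Theorem~\ref{thm:mixing} is a consequence of Theorem~\ref{thm:general} and the following proposition.

\begin{prop}\label{prop:cubes}
Let $\X$ be a stationary process with $\psi^*(g)<\infty$ for some $g$, and let $0<\theta<\mlaldim(\X)$. Then there are $b_0\in\N$ and Borel sets $G_n\subset\R^n$ such that every pair $(\mu_n,G_n)$ satisfies \eqref{eq:frostman}, and $\liminf_{n\to\infty}\mu_n(G_n)>0$.
\end{prop}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:mixing}}]
Fix $\theta$ with $R<\theta<\mlaldim(\X)$. Take $b_0$ and $G_n$ from Proposition~\ref{prop:cubes}, and put $c=\frac13\liminf_n\mu_n(G_n)$. Let $\sigma=(\E X_1^2)^{1/2}$. Each coordinate of $AX^n$ has second moment $\E|X^n|^2=\sigma^2$, so $\E\|AX^n\|_1\le m\sigma\le n\sigma$. Fix $L>\sigma/c$. By Markov's inequality, $\PP(\|AX^n\|_1>Ln)\le c$. With $\delta$ given by Theorem~\ref{thm:general}, we obtain
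\begin{equation}\label{eq:final}
\PP\bigl(|X^n-F(AX^n,A)|\ge\delta\bigr)\ge\mu_n(G_n)-\PP(\|AX^n\|_1>Ln)-2^{-n}.
\end{equation}
The right-hand side is at least $\mu_n(G_n)-c-2^{-n}$, which exceeds $c$ for large $n$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:cubes}}]
Write $\psi=\psi^*(g)$. Choose $k$ so large that $\laldim(\mu_k)>\theta p$, where $p=k+g$. For $\beta\in\N$ and $z\in\R^k$ put
\[
s_\beta(z)=\min\Bigl\{k,\ \inf_{b\in\N,\ b\ge\beta}\frac{-\log\bigl(\psi\,\mu_k(Q_{2^{-b}}(z))\bigr)}{b}\Bigr\}.
\]
These Borel functions take values in $[-\log\psi,k]$ and are nondecreasing in $\beta$. Their limit is at least $\ld(\mu_k,z)$, because $Q_r(z)\subset B(z,r\sqrt k)$. By monotone convergence there is $b_0$ such that $s=s_{b_0}$ satisfies $\int s\,d\mu_k>\theta p$. By the definition of $s$,
\begin{equation}\label{eq:block}
\psi\,\mu_k(Q_r(z))\le r^{s(z)}\qquad\text{for all $z\in\R^k$ and all $r=2^{-b}$, $b\ge b_0$.}
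\end{equation}

Let $\ell=\lfloor n/p\rfloor$. For $x\in\R^n$ consider the blocks $x^{(j)}=(x_{jp+1},\dots,x_{jp+k})$, $0\le j<\ell$, and set
\[
S_n(x)=\sum_{j=0}^{\ell-1}s(x^{(j)}),\qquad G_n=\{x\in\R^n:S_n(x)\ge\theta n\}.
\]
If $X^n\in Q_r(x)$, then the $j$-th block of $X^n$ lies in $Q_r(x^{(j)})$ for every $j$. Consecutive blocks are separated by $g$ coordinates. Repeated use of Definition~\ref{def:psi}, followed by stationarity and \eqref{eq:block}, gives
\[
\mu_n(Q_r(x))\le\prod_{j=0}^{\ell-1}\psi\,\mu_k\bigl(Q_r(x^{(j)})\bigr)\le r^{S_n(x)}\qquad\text{for $r=2^{-b}$, $b\ge b_0$.}
\]
For $x\in G_n$ this implies \eqref{eq:frostman}.

Finally, $S_n\le k\ell\le n$, so $S_n\le\theta n+n\mathbf 1_{G_n}$. Integrating against $\mu_n$ yields
\[
\mu_n(G_n)\ge\frac{\ell}{n}\int s\,d\mu_k-\theta\ \xrightarrow[n\to\infty]{}\ \frac1p\int s\,d\mu_k-\theta>0.\qedhere
\]
\end{proof}

\begin{rem}[Strong converse]
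If $\X$ is $\psi^*$-mixing, the ergodic theorem improves Theorem~\ref{thm:mixing}: for some fixed $\delta>0$, the probability of an error of size at least $\delta$ tends to $1$, uniformly in $m\le Rn$ and $F$.

Indeed, Definition~\ref{def:psi}, applied to $V$ and to its complement, gives $|\PP(U\cap V)-\PP(U)\PP(V)|\le\psi^*(g)-1$. So the shift is mixing and all its powers are ergodic. By Birkhoff's theorem, almost surely $S_n(X^n)/n\to\frac1p\int s\,d\mu_k>\theta$ and $|X^n|\to\sigma$. In particular $\mu_n(G_n)\to1$. Moreover, $\|AX^n\|_1$ has the law of $|X^n|\sum_{i\le m}|N_i|$, where the $N_i$ are i.i.d.\ $N(0,1)$ and independent of $\X$. Since $m\le n$ and $\E|N_1|<1$, the law of large numbers gives $\PP(\|AX^n\|_1>(\sigma+1)n)\to0$ uniformly in $m$. It remains to use \eqref{eq:final} with $L=\sigma+1$ and the corresponding $\delta$.
\end{rem}

\appendix

\section{Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}

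Fix an integer $q\ge2$, put $r=1/q$, and define
\[
w(z)=2^{-\|z\|_2}\max\{\mu(B(z,r)),\,r^k\}.
\]
The function $\log w$ is $\mu$-integrable, since $\E\|Z\|_2<\infty$. For an $r$-cube $Q$, let $Q^*$ be the union of the $3^k$ cubes equal or adjacent to $Q$. If $z\in Q$, then $B(z,r)\subset Q^*$. As $Q$ has volume $r^k$ and diameter at most $\sqrt k$,
\[
\sup_Q w\le\mu(Q^*)+2^{\sqrt k}\int_Q2^{-\|u\|_2}\,du.
\]
Summing over $Q$, we get
\[
\int\frac{w(z)}{\mu(Q_r(z))}\,d\mu(z)\le\sum_Q\sup_Q w\le3^k+2^{\sqrt k}\int_{\R^k}2^{-\|u\|_2}\,du=:C,
\]
where $C<\infty$ does not depend on $q$. Since $H([Z]_q)=-\int\log\mu(Q_r(z))\,d\mu(z)$, Jensen's inequality gives $H([Z]_q)\le\log C-\int\log w\,d\mu$. That is,
\[
\frac{H([Z]_q)}{\log q}\le\frac{\log C+\E\|Z\|_2}{\log q}+\int\min\Bigl\{k,\ \frac{\log\mu(B(z,r))}{\log r}\Bigr\}\,d\mu(z).
\]
The last integrand lies in $[0,k]$, and by local dimension regularity it converges $\mu$-almost everywhere to $\ld(\mu,z)$ as $q\to\infty$. Bounded convergence completes the proof.\qed

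\end{document}
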